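\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\renewcommand{\phi}{\varphi}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\CA}{\mathsf{CA}}
\newcommand{\RCA}{\mathsf{RCA}_0}
\newcommand{\ISn}[1]{\mathrm{I}\Sigma_{#1}}
\newcommand{\IPn}[1]{\mathrm{I}\Pi_{#1}}
\newcommand{\CSn}[1]{\mathrm{C}\Sigma_{#1}}
\newcommand{\suc}{\mathsf{s}}
\newcommand{\seqar}{\Rightarrow}
\newcommand{\cimp}{\supset}
\newcommand{\sub}{\mathit{sub}}
\newcommand{\cut}{\mathit{cut}}
\newcommand{\wk}{\mathit{wk}}

\title[A short proof of Das's theorem on cyclic arithmetic]
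{A short proof of Das's theorem on the logical complexity of cyclic arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cyclic proofs, Fragments of arithmetic, Dickson's lemma, Proof search}

\begin{document}

\begin{abstract}
Let $\CSn n$ be the theory axiomatised by the conclusions of cyclic arithmetic
proofs that use only $\Sigma_n$ formulae. Das showed, for all $n\geq 0$, that
$\CSn n$ is contained in $\ISn{n+1}$ and that the two theories have the same
$\Pi_{n+1}$ theorems. We give short proofs of both directions.

To pass from induction to cycles we run a proof search, which returns either a
cyclic proof or a countermodel satisfying $\ISn{n+1}$. For the converse we
observe that the traces of a cyclic proof define a quantifier-free strict partial
order, and we find a minimal counterexample in this order by Dickson's lemma.
No automata, Ramsey theorem, second-order arithmetic or truth definition is
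needed, and the cyclic proof is not put into any normal form. The argument also
yields $\ISn{n+1}$ proofs of exponential size.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{cyclic proof} is a derivation whose underlying graph is finite but may
have loops. It is accepted if every infinite path carries a \emph{trace}, a
sequence of terms that witnesses an infinite descent. Simpson \cite{Sim17}
introduced \emph{cyclic arithmetic} ($\CA$), in which such loops take the place of
induction, and proved it equivalent to Peano Arithmetic ($\PA$). Berardi and
Tatsuta \cite{BT17} obtained a corresponding result for inductive definitions.

Das \cite{Das20} determined how this equivalence behaves on fragments: cyclic
proofs with $\Sigma_n$ formulae give exactly the $\Pi_{n+1}$ consequences of
$\Sigma_{n+1}$ induction. The harder half is the simulation of cycles by induction.
For this he formalises the soundness of cyclic proofs, using the complementation of
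B\"uchi automata in weak second-order arithmetic. More recent translations
\cite{LW25,Weh25,GO26} avoid that formalisation. They unfold and annotate the
cyclic proof until induction hypotheses can be read off from it. We return to
these methods in Sect.~\ref{sect:conc}.

\subsection*{Contribution}
We work with the calculus and the general trace condition of \cite{Das20}, and
give new proofs of the following, for all $n\geq 0$:
\begin{enumerate}
\item Every $\Pi_{n+1}$ theorem of $\ISn{n+1}$ is a theorem of $\CSn n$
(Sect.~\ref{sect:search}, Thm.~\ref{thm:ind-to-cyc}).
\item Every theorem of $\CSn n$ is a theorem of $\ISn{n+1}$
(Sect.~\ref{sect:order}, Thm.~\ref{thm:cyc-to-ind}).
\item A cyclic proof with only $\Sigma_n$ formulae can be replaced by an
$\ISn{n+1}$ proof of exponential size (Sect.~\ref{sect:size}, Cor.~\ref{cor:size}).
\end{enumerate}
Items (1) and (2) make up the main theorem of \cite{Das20}. The exponential bound
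in (3) was obtained there with $\ISn{n+2}$ in place of $\ISn{n+1}$.

For (1) we never inspect the inductive proof. We search for a cyclic proof,
giving a fresh name to each counterexample and looping back whenever a smaller
one turns up. If the search does not stop, the named counterexamples are minimal,
and this gives a model of induction.

For (2) we never construct an invalid branch. We record a counterexample to a
sequent by the tuple of values of the terms in the proof, and compare such tuples
by the inequalities that traces impose. The trace condition is used once, outside
arithmetic, to see that this relation is irreflexive. Dickson's lemma, of which we
include a brief proof, lets us restrict attention to a bounded set of tuples. What
remains is the fact that a nonempty finite partial order has a minimal element.

\subsection*{Structure of the paper}
Sects.~\ref{sect:prelims-pa} and \ref{sect:prelims-ca} fix definitions and list the
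textbook facts that we assume. None of these facts concerns cyclic proofs.
Sects.~\ref{sect:search} and \ref{sect:order} prove the two directions and can be
read independently. Sect.~\ref{sect:conc} compares the argument with earlier ones
and records the sources of its ideas.

\section{Preliminaries on first-order arithmetic}
\label{sect:prelims-pa}

The language is $\{0,\suc,+,\times,<\}$, with equality. Formulae are built from
atoms and negated atoms by $\wedge,\vee,\exists,\forall$; general negation and
$\cimp$ are abbreviations. Free and bound variables are kept apart, and a
\textbf{term} contains only free variables. The class $\Sigma_0=\Pi_0$ consists of
the bounded formulae. A $\Sigma_{n+1}$ formula is a $\Pi_n$ formula preceded by a
possibly empty block of existential quantifiers, and dually for $\Pi_{n+1}$. Thus
$\Sigma_n$ contains the bounded formulae and is closed under subformulae and
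substitution.

As in \cite{Das20}, Robinson arithmetic $\Q$ is taken with bounded axioms.
Explicitly, these are $\suc x\neq 0$, $\ \suc x=\suc y\cimp x=y$, the recursion
equations for $+$ and $\times$, and:
\[
x\neq 0\cimp\exists y<x.\ x=\suc y
\qquad\quad x<x+\suc z
\qquad\quad x<y\cimp\exists z<y.\ x+\suc z=y
\]
The theories $\ISn n$ and $\IPn n$ extend $\Q$ by induction for $\Sigma_n$ and
$\Pi_n$ formulae respectively, with parameters. Inequalities involving tuples are
read coordinatewise.

\begin{prop}[See {\cite[Ch.~I, Sects.~1--2]{HP93}}]
\label{prop:standard}
For $n\geq0$ the theories $\ISn{n+1}$ and $\IPn{n+1}$ coincide. They prove the
following, for each $\Sigma_{n+1}$ formula $\chi$, possibly with parameters:
\begin{enumerate}
\item \emph{Least numbers:} if some $x$ satisfies $\chi(x)$, then there is a least
such $x$.
\item \emph{Strong collection:}
$\forall b.\,\exists c.\,\forall\vec z\leq b.\,
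(\exists\vec y.\,\chi(\vec y,\vec z)\cimp\exists\vec y<c.\,\chi(\vec y,\vec z))$.
\end{enumerate}
\end{prop}

We also use elementary counting in $\ISn1$. For a quantifier-free formula $\chi$,
the size of the finite set $\{\vec y<c:\chi(\vec x,\vec y)\}$ is a total
$\Sigma_1$-definable function of $\vec x$ and $c$, and if one such set is properly
contained in another then it has smaller size.

\subsection{The sequent calculus}
Sequents $\Gamma\seqar\Delta$ are pairs of finite \emph{sets} of formulae. The
calculus for $\Q$ has initial sequents for identity, negation and equality, and for
the term instances of the axioms of $\Q$. It has the usual rules for the
connectives and quantifiers, together with cut, weakening and substitution. The
rules that we apply explicitly are the following, where $\theta$ maps variables to
terms and the eigenvariable $a$ does not occur in the conclusion:
\begin{gather*}
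\frac{\Gamma\seqar\Delta,\chi\qquad\Gamma,\chi\seqar\Delta}{\Gamma\seqar\Delta}\ \cut
\qquad
\frac{\Gamma\seqar\Delta}{\Gamma,\Gamma'\seqar\Delta,\Delta'}\ \wk
\qquad
\frac{\Gamma\seqar\Delta}{\theta(\Gamma)\seqar\theta(\Delta)}\ \theta\text{-}\sub
\\[1ex]
\frac{\Gamma,\chi(a)\seqar\Delta}{\Gamma,\exists x.\chi(x)\seqar\Delta}\ \exists\text{-}l
\qquad
\frac{\Gamma\seqar\Delta,\chi(a)}{\Gamma\seqar\Delta,\forall x.\chi(x)}\ \forall\text{-}r
\end{gather*}
An assignment $\rho$ of elements of a structure to the free variables
\textbf{falsifies} $\Gamma\seqar\Delta$ if it makes all of $\Gamma$ true and all of
$\Delta$ false. A sequent is \textbf{$\Q$-valid} if it is not falsified in any model
of $\Q$. Since the axioms of $\Q$ are bounded, completeness and free-cut
elimination for first-order logic give:

\begin{prop}[See \cite{Bus98}]
\label{prop:complete}
A $\Q$-valid sequent of $\Sigma_n$ formulae has a finite, cycle-free proof
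containing only $\Sigma_n$ formulae.
\end{prop}

\section{Preliminaries on cyclic arithmetic}
\label{sect:prelims-ca}

The following definitions are those of \cite{Sim17,Das20}, phrased for finite
graphs instead of their unfoldings.

\begin{defi}[Preproofs and traces]
A \textbf{cyclic preproof} is a finite directed graph with a root from which every
node is reachable. Each node $u$ is labelled by a sequent $\Gamma_u\seqar\Delta_u$
and by a rule instance with that conclusion, and the edges from $u$ lead to nodes
labelled by the premisses. The sequent at the root is the \textbf{conclusion}.

A term $t'$ is a \textbf{precursor} of $t$ at $u$ if either
\begin{itemize}
\item the rule at $u$ is $\theta$-$\sub$, and $t$ is $\theta(t')$; or
\item the rule at $u$ is not a substitution, and $t'$ is $t$ or the equation $t'=t$
is in $\Gamma_u$.
\end{itemize}
A \textbf{trace} along a finite or infinite path $u_0,u_1,\dots$ is a sequence of
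terms $s_0,s_1,\dots$ of the same length, with $s_i$ occurring in the sequent at
$u_i$, such that at each step either
\begin{itemize}
\item $s_{i+1}$ is a precursor of $s_i$ at $u_i$; or
\item $\Gamma_{u_{i+1}}$ contains $s_{i+1}<t'$, for some precursor $t'$ of $s_i$ at
$u_i$.
\end{itemize}
The trace \textbf{progresses} at the steps where the second alternative holds.
\end{defi}

\begin{defi}[Cyclic proofs and $\CSn n$]
A cyclic preproof is a \textbf{cyclic proof} if every infinite path from the root
has a tail carrying a trace that progresses infinitely often. The axioms of the
theory $\CSn n$ are the universal closures of $\bigwedge\Gamma\cimp\bigvee\Delta$,
where $\Gamma\seqar\Delta$ concludes a cyclic proof containing only $\Sigma_n$
formulae.
\end{defi}

\section{From $\ISn{n+1}$ to $\CSn n$, over $\Pi_{n+1}$ theorems}
\label{sect:search}

\begin{thm}
\label{thm:ind-to-cyc}
For $n\geq0$, every $\Pi_{n+1}$ theorem of $\ISn{n+1}$ is a theorem of $\CSn n$.
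\end{thm}

Fix a sequent $S$ of $\Sigma_n$ formulae. We grow a derivation upwards from $S$ by
carrying out \textbf{tasks} at its leaves. There are three kinds of task. Each is
specified by a $\Sigma_n$ formula and, in the third case, some terms. They act on a
leaf $\Gamma\seqar\Delta$ as follows, where $a,\vec b$ are distinct variables not
occurring in that leaf.
\begin{itemize}
\item \emph{Decide $\chi$.} Apply $\cut$, with premisses $\Gamma\seqar\Delta,\chi$
and $\Gamma,\chi\seqar\Delta$.
\item \emph{Witness $\exists x.\chi(x)$}, applicable if this formula is in $\Gamma$.
Apply $\exists$-$l$, with premiss $\Gamma,\chi(a)\seqar\Delta$. Dually, witness
$\forall x.\chi(x)\in\Delta$ by $\forall$-$r$, with premiss
$\Gamma\seqar\Delta,\chi(a)$.
\item \emph{Generalise $\psi(x,\vec y)$ at $t,\vec u$}, applicable if $x$ occurs in
$\psi$ and $\psi(t,\vec u)\in\Delta$. Apply the substitution
$[t/a,\vec u/\vec b\,]$, with premiss $\Gamma\seqar\Delta,\psi(a,\vec b)$. This
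premiss is called a \textbf{companion}.
\end{itemize}
These are correct inferences because cedents are sets. They introduce only
$\Sigma_n$ formulae, and each premiss contains the whole of its conclusion.

A node $\Gamma'\seqar\Delta'$ lying above a companion
$\Gamma\seqar\Delta,\psi(a,\vec b)$ is a \textbf{bud} for it if there are terms
$t',\vec u'$ with
\[
(t'<a)\in\Gamma'\qquad\text{and}\qquad\psi(t',\vec u')\in\Delta'.
\]
A node is \textbf{closed} if it is $\Q$-valid or a bud, and \textbf{open} otherwise.

List the countably many tasks so that each appears infinitely often. At stage $i$
of the \textbf{search}, carry out the $i$th task at every open leaf where it is
applicable. The search \textbf{stops} if at some stage all leaves are closed.

\begin{lem}
\label{lem:stops}
If the search stops, then $S$ has a cyclic proof containing only $\Sigma_n$
formulae.
\end{lem}
\begin{proof}
Complete the $\Q$-valid leaves by Prop.~\ref{prop:complete}. Every other leaf is a
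bud for some companion, to which we link it back as follows:
\begin{equation}
\label{eqn:backlink}
\begin{array}{cl}
\Gamma\seqar\Delta,\psi(a,\vec b) & \quad\text{the companion}\\[2pt]
\cline{1-1}\rule{0pt}{13pt}
\Gamma\seqar\Delta,\psi(t',\vec u') & \quad\text{by $[t'/a,\vec u'/\vec b\,]$-$\sub$}\\[2pt]
\cline{1-1}\rule{0pt}{13pt}
\Gamma,t'<a\seqar\Delta,\psi(t',\vec u') & \quad\text{by $\wk$}\\[2pt]
\cline{1-1}\rule{0pt}{13pt}
\Gamma'\seqar\Delta' & \quad\text{the bud, by $\wk$}
\end{array}
\end{equation}
The substitution step is correct because $a,\vec b$ do not occur in $\Gamma$,
$\Delta$ or $\psi(x,\vec y)$. Read from the bud to the companion, $a,t',t',a$ is a
trace that progresses at its first step.

An infinite path in the resulting preproof follows links infinitely often. Among
the companions to which it links back infinitely often, choose one of least height,
say $C$, with sequent $\Gamma\seqar\Delta,\psi(a,\vec b)$. Links lead to ancestors,
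so from some visit to $C$ onwards the path stays in the subtree rooted at $C$ and
links back only to companions in that subtree.

The variable $a$ occurs in every sequent of this tail, except possibly inside the
links to $C$. Outside those links, every substitution step on the tail fixes $a$,
since it replaces only variables that were fresh for a sequent containing $a$. So
we obtain a trace by following $a,t',t',a$ through each link to $C$ and staying at
$a$ elsewhere. It progresses infinitely often.
\end{proof}

\begin{lem}
\label{lem:runs}
If the search does not stop, then $S$ is falsified in a model of $\ISn{n+1}$.
\end{lem}
\begin{proof}
Deciding a formula is always applicable, so the search builds an infinite binary
tree. By K\"onig's lemma it has an infinite branch, all of whose nodes are open.
Let $\Gamma_\infty$ and $\Delta_\infty$ be the unions of the antecedents and of the
succedents on this branch. A task that becomes applicable on the branch remains so,
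and is therefore carried out on it.

No sequent on the branch is $\Q$-valid. By compactness there are $N\vDash\Q$ and an
assignment $\rho$ making $\Gamma_\infty$ true and $\Delta_\infty$ false. Every
$\Sigma_n$ formula is decided, so $\Gamma_\infty$ and $\Delta_\infty$ consist of
exactly the true and the false $\Sigma_n$ formulae.

Let $M$ be the substructure of $N$ whose elements are the values $\rho(t)$ of terms.
By the witnessing tasks, every true $\Sigma_n$ formula $\exists x.\chi(x)$ has a true
term instance, and every false $\Sigma_n$ formula $\forall x.\chi(x)$ has a false
one. By induction on the number of logical symbols, as in the Tarski--Vaught test,
$M$ and $N$ therefore agree on all $\Sigma_n$ formulae under $\rho$. In particular
$M\vDash\Q$, and $\rho$ falsifies $S$ in $M$.

By Prop.~\ref{prop:standard} it remains to check $\Pi_{n+1}$ induction in $M$.
Consider $\phi(x)=\forall\vec y.\psi(x,\vec y)$, where $\psi$ is $\Sigma_n$ and any
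parameters are named by terms. We may assume that $x$ occurs in $\psi$. Suppose that
in $M$ the formula $\phi$ holds at $0$, is preserved by successor, and fails
somewhere. Then $\Delta_\infty$ contains some $\psi(t,\vec u)$, so the branch contains
a companion $\Gamma\seqar\Delta,\psi(a,\vec b)$. As $\phi$ fails at $\rho(a)$, this
element is nonzero. Hence it is the successor of some $\rho(t')<\rho(a)$, at which
$\phi$ must also fail. Thus $(t'<a)\in\Gamma_\infty$ and
$\psi(t',\vec u')\in\Delta_\infty$ for some terms $\vec u'$. But then the branch
contains a bud, a contradiction.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:ind-to-cyc}]
Suppose that $\ISn{n+1}\vdash\forall\vec x.\phi(\vec x)$ with $\phi\in\Sigma_n$, and
let $S$ be $\ \seqar\phi(\vec a)$. The search stops by Lemma~\ref{lem:runs}, so
$\CSn n\vdash\forall\vec x.\phi(\vec x)$ by Lemma~\ref{lem:stops}.
\end{proof}

\section{From $\CSn n$ to $\ISn{n+1}$}
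\label{sect:order}

\begin{thm}
\label{thm:cyc-to-ind}
For $n\geq 0$, every theorem of $\CSn n$ is a theorem of $\ISn{n+1}$.
\end{thm}

Fix a cyclic proof $\pi$ containing only $\Sigma_n$ formulae, and a model
$M\vDash\ISn{n+1}$. By the completeness theorem, it suffices to show that no sequent
of $\pi$ is falsified in $M$. The proof $\pi$, its paths and its traces are ordinary
objects of the metatheory; paths and traces are never coded in $M$.

Let $t_1,\dots,t_k$ list the terms occurring in $\pi$, and identify the nodes of
$\pi$ with numerals. A \textbf{state} is a pair $(u,\vec x)$ consisting of a node $u$
and a tuple $\vec x\in M^k$. It is \textbf{false} if
$\vec x=(\rho(t_1),\dots,\rho(t_k))$ for some assignment $\rho$ that falsifies the
sequent at $u$. The false states at $u$ are defined by the formula
\[
F_u(\vec x)\ :=\ \exists\vec a.\Big(\bigwedge\Gamma_u\wedge\neg\bigvee\Delta_u
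\wedge\bigwedge_{i=1}^k x_i=t_i\Big),
\]
where $\vec a$ lists the free variables of $\pi$. The matrix is a Boolean combination
of $\Sigma_n$ formulae, so $F_u$ is $\Sigma_{n+1}$ up to logical equivalence.

\subsection{The order defined by traces}

\begin{defi}
For a finite path $p$ in $\pi$ with at least one edge, let $G_p(\vec x,\vec y)$ be the
conjunction of the following set of inequalities:
\begin{itemize}
\item $x_i\geq y_j$, if some trace along $p$ starts at $t_i$ and ends at $t_j$;
\item $x_i>y_j$, if some such trace progresses at least once.
\end{itemize}
Write $(u,\vec x)\succ(v,\vec y)$ if $M\vDash G_p(\vec x,\vec y)$ for some such path
$p$ from $u$ to $v$.
\end{defi}

There may be infinitely many paths, but there are at most $4^{k^2}$ different
formulae $G_p$. Hence $\succ$ is defined in $M$ by a finite disjunction, which is a
\emph{quantifier-free formula}. Moreover $G_p$ bounds $\vec y$ only from above, so:
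\begin{equation}
\label{eqn:monotone}
\text{if $\sigma\succ(v,\vec y)$ and $\vec z\leq\vec y$, then $\sigma\succ(v,\vec z)$.}
\end{equation}

\begin{exa}
Suppose that the paths from $u$ to itself are the powers of one loop, and that this
loop has just two traces: one from $t_1$ to $t_2$ with progress, and one from $t_2$ to
$t_1$ without. Then $(u,\vec x)\succ(u,\vec y)$ is equivalent to
$(x_1>y_2\wedge x_2\geq y_1)\vee(x_1>y_1\wedge x_2>y_2)$.
\end{exa}

\begin{lem}
\label{lem:order}
The relation $\succ$ is transitive and irreflexive.
\end{lem}
\begin{proof}
A trace along a concatenation $pq$ splits into a trace along $p$ and a trace along
$q$, and if it progresses then so does one of these. Hence $G_p(\vec x,\vec y)$ and
$G_q(\vec y,\vec z)$ imply $G_{pq}(\vec x,\vec z)$, which gives transitivity.

Suppose that $G_p(\vec x,\vec x)$ holds for a path $p$ from $u$ to $u$. Go from the
root to $u$ and then repeat $p$ forever. A tail of this path carries a trace that
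progresses infinitely often. Let $t_{i_0},t_{i_1},\dots$ be its terms at the
beginnings of successive copies of $p$. By $G_p(\vec x,\vec x)$ we have
$x_{i_0}\geq x_{i_1}\geq\cdots$, with infinitely many strict inequalities. This is
impossible, since the sequence takes at most $k$ values.
\end{proof}

\begin{lem}
\label{lem:step}
For every false state $\sigma$ there is a false state $\tau$ with $\sigma\succ\tau$.
\end{lem}
\begin{proof}
Let $\sigma$ arise from an assignment $\rho$ falsifying the sequent at $u$. This
sequent is not initial, as $M\vDash\Q$. We choose an edge $e$ from $u$ to a node $v$,
and an assignment $\rho'$ falsifying the sequent at $v$. If the rule at $u$ is
$\theta$-$\sub$, take $\rho'(a)=\rho(\theta(a))$ for all $a$. For any other rule, some
premiss is falsified by an assignment $\rho'$ that differs from $\rho$ at most at the
eigenvariable, if there is one.

In both cases $\rho'(t')=\rho(t)$ whenever $t$ occurs at $u$ and $t'$ is a precursor
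of $t$ at $u$. For substitution this is immediate. Otherwise $t'$ also occurs at $u$,
so $\rho'(t')=\rho(t')$, and $\rho(t')=\rho(t)$ because $\rho$ makes $\Gamma_u$ true.

Since $\rho'$ makes $\Gamma_v$ true, a trace along $e$ from $t_i$ to $t_j$ therefore
gives $\rho(t_i)\geq\rho'(t_j)$, strictly if it progresses. So $G_e$ witnesses
$\sigma\succ\tau$ for the false state $\tau=(v,(\rho'(t_1),\dots,\rho'(t_k)))$.
\end{proof}

\subsection{A minimal false state}
We need the following form of Dickson's lemma \cite{Dic13}. Recall that $k$ is a
standard number.

\begin{lem}
\label{lem:dickson}
Let $F\subseteq M^k$ be $\Sigma_{n+1}$-definable. There is $c\in M$ such that, for
every $\vec x\in F$, some $\vec y\in F$ satisfies $\vec y\leq\vec x$ and $\vec y<c$.
\end{lem}
\begin{proof}
Write $\min(\vec x,b)$ for the tuple with coordinates $\min(x_i,b)$. Given $b\in M$,
apply strong collection to the formula $\vec y\in F\wedge\min(\vec y,b)=\vec z$. This
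yields $b'>b$ such that:
\begin{equation}
\label{eqn:truncate}
\forall\vec x\in F.\ \exists\vec y\in F.\
\big(\vec y<b'\ \wedge\ \min(\vec y,b)=\min(\vec x,b)\big)
\end{equation}
Doing so $k+1$ times, set $b_0=0$ and $b_{j+1}=b_j'$ for $j\leq k$, and let
$c=b_{k+1}$.

Let $\vec x\in F$. One of the $k+1$ disjoint intervals $[b_j,b_{j+1})$ contains none of
its $k$ coordinates. Take $\vec y$ from \eqref{eqn:truncate} with $b=b_j$, so that
$\vec y<b_{j+1}\leq c$. If $x_i<b_j$ then $y_i=x_i$. Otherwise
$y_i<b_{j+1}\leq x_i$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:cyc-to-ind}]
Apply Lemma~\ref{lem:dickson} to each of the finitely many sets $F_v$, and let $c$ be
the largest of the resulting bounds. For a state $\sigma$ put
\[
r(\sigma)\ :=\ \#\{(v,\vec z):\vec z<c\text{ and }\sigma\succ(v,\vec z)\},
\]
where the counting takes place in $M$. As $\succ$ is quantifier-free, $r$ is a total
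$\Sigma_1$-definable function. So the set of values of $r$ on false states is
$\Sigma_{n+1}$-definable.

Suppose that there is a false state. By the least number principle, choose one,
$\sigma$, with $r(\sigma)$ least. Lemma~\ref{lem:step} gives a false state
$(v,\vec y)$ with $\sigma\succ(v,\vec y)$. By the choice of $c$ there is a false state
$\tau=(v,\vec z)$ with $\vec z\leq\vec y$ and $\vec z<c$, and $\sigma\succ\tau$ by
\eqref{eqn:monotone}. By Lemma~\ref{lem:order}, every state counted by $r(\tau)$ is
counted by $r(\sigma)$, while $\tau$ itself is counted by $r(\sigma)$ but not by
$r(\tau)$. Hence $r(\tau)<r(\sigma)$, a contradiction.

So there are no false states, and the conclusion of $\pi$ holds in $M$ under all
assignments. As $\pi$ and $M$ were arbitrary, $\ISn{n+1}$ proves every axiom of
$\CSn n$.
\end{proof}

Thms.~\ref{thm:ind-to-cyc} and \ref{thm:cyc-to-ind} together give Das's theorem:

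\begin{cor}
For $n\geq 0$, the theory $\CSn n$ is contained in $\ISn{n+1}$, and the two theories
have the same $\Pi_{n+1}$ theorems.
\end{cor}

\subsection{On the size of the inductive proof}
\label{sect:size}
The model $M$ is only a convenience: the argument above can be written out as a
derivation, whose size we now estimate. Size means number of symbols, and
$\ISn{n+1}$ proofs may contain arbitrary cuts.

\begin{cor}
\label{cor:size}
Let $\pi$ be a cyclic proof containing only $\Sigma_n$ formulae, in which $k$ distinct
terms occur. Its conclusion has an $\ISn{n+1}$ proof of size
$2^{O(k^2)}\cdot|\pi|^{O(1)}$.
\end{cor}
\begin{proof}
The formulae $F_u$ have size polynomial in $|\pi|$, and the definition of $\succ$ has
at most $4^{k^2}$ disjuncts for each pair of nodes. By cases on these disjuncts,
\eqref{eqn:monotone} and Lemma~\ref{lem:order} reduce to
$2^{O(k^2)}\cdot|\pi|^{O(1)}$ statements of the forms
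\[
G_p(\vec x,\vec y)\wedge\vec z\leq\vec y\cimp G_p(\vec x,\vec z),\qquad
G_p(\vec x,\vec y)\wedge G_q(\vec y,\vec z)\cimp G_{pq}(\vec x,\vec z),\qquad
\neg G_p(\vec x,\vec x),
\]
the last only for closed paths $p$. Each has a polynomial-size proof from the order
properties of $<$. For the last form, the proof of Lemma~\ref{lem:order} gives an
infinite chain of conjuncts of $G_p(\vec x,\vec x)$ in which some strict conjunct
recurs. That conjunct therefore lies on a cycle of at most $k$ conjuncts, which is
refuted directly.

Lemma~\ref{lem:step} requires checking one inference and $O(k^2)$ inequalities for each
node. The rest of the argument uses strong collection $k+1$ times per node, the
pigeonhole principle for $k$ coordinates, one counting function, and the least number
principle once. After prenexing, and coding tuples as sequences, each of these is an
instance of a fixed schematic derivation. Their total size is thus polynomial in
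$|\pi|$ and the size of the definition of $\succ$.
\end{proof}

\section{Conclusions and further remarks}
\label{sect:conc}

\subsection{Comparison to earlier proofs}
The proof of Thm.~\ref{thm:cyc-to-ind} in \cite{Das20} refines that of \cite{Sim17}. It
establishes an additive Ramsey theorem and B\"uchi complementation in $\RCA$, one
automaton at a time, and transfers a consequence to first-order arithmetic by
conservativity. This is then applied to an invalid branch, defined by means of a partial
truth predicate. A separate, uniform version of the argument gives the exponential
bound, in $\ISn{n+2}$. The proof in \cite{BT17} uses arithmetical versions of Ramsey's
theorem and of the Podelski--Rybalchenko termination theorem, and does not aim at the
optimal fragment. In our proof the combinatorics is confined to Lemmas~\ref{lem:order}
and \ref{lem:dickson} and the final count.

Leigh and Wehr \cite{LW25}, adapting a method of Sprenger and Dam, recover Das's upper
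bound by a direct translation. In their calculus a trace follows a single variable. They
unfold a proof according to an induction order, pass to an intermediate labelled
calculus, and compute induction invariants there. Wehr \cite{Weh25} and Grotenhuis and
Otten \cite{GO26} treat general traces, by first annotating the proof to obtain a reset
proof. These translations achieve something that ours does not: they follow the
structure of the given proof and work intuitionistically, and that of \cite{GO26} does
not need a linear order. Beklemishev, Shamkanov and Smirnov \cite{BSS25} also avoid
automata, but they do so for different cyclic systems with a simpler soundness condition.

Das proves Thm.~\ref{thm:ind-to-cyc} by eliminating free cuts from the inductive proof
and translating it, rule by rule, into cyclic derivations with assumptions. The search of
Sect.~\ref{sect:search} replaces that case analysis by the single figure
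\eqref{eqn:backlink}. It gives no explicit size bound, whereas his translation gives a
non-elementary one.

\subsection{Sources of the ideas}
The formulae $G_p$ are the composed size-change graphs of Lee, Jones and Ben-Amram
\cite{LJB01}, and their disjunction is a transition invariant as studied in \cite{HJP10}.
The closest antecedent of Sect.~\ref{sect:order} that we know is the work of Vytiniotis,
Coquand and Wahlstedt \cite{VCW12}, who derive size-change termination in type theory from
almost-full relations, a constructive form of well-quasi-orders. The reverse mathematics of
size-change termination is studied in \cite{FPSY18}. It is known from \cite{Sim88} that
$\Sigma^0_1$ induction suffices for Dickson's lemma in each fixed dimension, and separating
small from large coordinates at a gap is a familiar device, so we claim no novelty for
Lemma~\ref{lem:dickson}. Our contribution in that section is to combine it with the order
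$\succ$, so as to reach the optimal fragment without reasoning about paths inside
arithmetic.

Reading a countermodel off a failed proof search is Sch\"utte's method \cite{Sch77}, which
Brotherston and Simpson \cite{BS11} applied to non-wellfounded proofs. The link
\eqref{eqn:backlink} is a variant of the usual simulation of induction by a cycle
\cite{BS11,Sim17,Das20}. Revising a candidate least element whenever a smaller one appears
goes back to the $\varepsilon$-substitution method \cite{Ack40}.

\subsection{On uniformity}
We have treated one cyclic proof at a time, which is all that the main theorem requires.
In particular, the iteration in Lemma~\ref{lem:dickson} takes place in the metatheory. We
have not reproved the further results of \cite{Das20} on reflection, consistency and
McNaughton's theorem, which quantify over cyclic proofs inside arithmetic.

\end{document}
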